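\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{regularity}{Regularity}
\newtheorem*{localcoh}{Change of Rings}
\newtheorem*{syzygies}{Syzygies of Large Degree}
\newtheorem*{groebner}{Gr\"obner Bases}
\newtheorem*{arrangements}{Arrangements}

\title[Hyperplane Sections and Regularity]{Hyperplane Sections of Ideals \\ with Small Castelnuovo--Mumford Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

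\begin{document}

\begin{abstract}
Let $I$ be a homogeneous ideal in a polynomial ring; let $x$ be a linear form. Caviglia asked whether the regularity of $I:x$ is bounded by a polynomial in the regularity of $I$. We show that the worst case is doubly exponential in the number of variables, just as for an arbitrary ideal with generators of the same degrees. This happens, over every field, for ideals of regularity $2$ and for radical ideals of regularity $3$. We obtain the same growth for the square of an ideal with a linear resolution and for the section of a prime ideal by two linear forms.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $I$ be a homogeneous ideal in a polynomial ring with $N$ variables over the field $\kk$; let $x$ be a linear form. We write $\reg(I)$ for the Castelnuovo--Mumford regularity of $I$. When $x$ is general, one has $\reg\big(I+(x)\big) \leq \reg(I)$, and many inductive arguments about regularity begin with this inequality. Conca and Herzog \cite{CH} prove it whenever $(I:x)/I$ has finite length. Caviglia \cite{Cav2} and Eisenbud, Huneke and Ulrich \cite{EHU} allow this module to have dimension one. For an arbitrary $x$ the regularity can increase, in which case $I+(x)$ and $I:x$ have the same regularity. Caviglia asked whether this number is bounded by a polynomial, possibly quadratic, in $\reg(I)$; the question appears in the problem list of Peeva and Stillman \cite{PS}. Our aim is to find the true order of growth.

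There is an upper bound which uses only the degrees of the generators. By Caviglia and Sbarra \cite{CS}, an ideal generated in degrees at most $r$ has regularity at most $(2r)^{2^{N-2}}$. The ideals of Mayr and Meyer \cite{MM} show that the double exponential is needed in that statement. The issue is therefore whether control over \emph{all} the syzygies of $I$ leads to anything better for $I+(x)$.

Two elementary examples indicate what can happen. First, Caviglia \cite{Cav1} shows that $(a^{d},b^{d},au^{d-1}-bv^{d-1})$ has regularity $d^{2}-1$. Adding $x^{d}$ to the last generator exhibits it as a hyperplane section of a complete intersection of regularity $3d-2$. Any almost complete intersection lifts in this way; for other examples with polynomial growth, see Chardin and Fall \cite{CF} and Chardin, Minh and Trung \cite{CMT}. However, the regularity of such a lift increases with the number of nonlinear generators. Second, take a line together with $g$ further lines which meet it at distinct points and are otherwise independent. The union has regularity $2$, but deleting the first line leaves a curve with a $g$-secant, hence with regularity at least $g$. Here $\reg(I)$ stays fixed, but the jump is only linear in $N$. Our main result combines the smallest regularity with the largest kind of jump.

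\begin{theorem} \label{main}
There is an absolute constant $c$ with the following property. For every field $\kk$ and all integers $e \geq 1$ and $d \geq 2$, each of the following exists in a standard graded polynomial ring over $\kk$ with at most $ce$ variables, where $x$ and $x'$ denote suitable linear forms:
\begin{enumerate}
\item[(a)] an ideal $I$ with $\reg(I) = 2$ such that $I:x$, $I+(x)$, $(x,x')I$ and $I^{2}$ all have regularity at least $2^{2^{e}}$;
\item[(b)] a radical ideal $I$ with $\reg(I) \leq 3$ such that $I:x$ and $I+(x)$ have regularity at least $2^{2^{e}}$;
\item[(c)] a radical ideal $I$ with $\reg(I) \leq cd$ such that $I:x$ and $I+(x)$ have regularity at least $d^{2^{e}}$;
\item[(d)] a prime ideal $I$ with $\reg(I) \leq ce^{2}d$ such that $I+(x,x')$ has regularity at least $d^{2^{e}}$.
\end{enumerate}
\end{theorem}

\noindent Parts (a) and (b) show that no function of $\reg(I)$ alone bounds $\reg(I:x)$. Part (c) shows that, if the polynomial in Caviglia's question is allowed to depend on $N$, then its degree must be exponential in $N$, even for radical ideals. By the upper bound above, the theorem is optimal apart from the constant $c$, which we do not determine. Two linear forms are needed in part (d), because a linear form either lies in a prime ideal or is a nonzerodivisor modulo it. Terai and Sturmfels \cite{Stu} found ideals with a linear resolution whose squares have no linear resolution; part (a) shows how large this failure can be.

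The proof takes the large syzygies of the Mayr--Meyer ideals as its input. We encode them in the kernel of a matrix $\varphi$, and then hide this kernel in one of two ways. In the first, we append a diagonal block of powers of $x$ to $\varphi$. The new matrix is injective, so its cokernel has small regularity, but the kernel returns on setting $x=0$. In the second, we attach a variety to each row of $\varphi$ and join these varieties to a common linear space, like the lines in the example above. The rows interact only after the linear space is removed. Three devices come from earlier work: the passage from a module to a nilpotent thickening of a linear space, as in Ullery \cite{Ull}; the Rees-like algebras of McCullough and Peeva \cite{MP}; and the prime standardizations of Mantero, McCullough and Miller \cite{MMM}. The last two are used only for part (d).

Section~1 fixes notation and states the results that we quote. The constructions occupy Section~2, and Section~3 contains the proof of theorem~\ref{main}. In Section~4, we give an explicit family with cubic growth in six variables, followed by consequences for Gr\"obner bases and for arrangements of varieties of minimal degree.

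\section{Preliminaries}

All modules are finitely generated and graded, and all ideals are homogeneous. The variables of a polynomial ring have degree one unless we say otherwise. The facts about free resolutions and local cohomology recalled below are proved in Eisenbud \cite{Eis1,Eis2}.

\begin{regularity}
Let $W$ be a polynomial ring whose variables have positive degrees. For a $W$-module $M$, we set
$$ \reg_{W}(M) = \max\big\{ j-i : \Tor_{i}^{W}(M,\kk)_{j} \neq 0 \big\}. $$
Any graded free resolution, minimal or not, gives an upper bound for this number. For a nonzero proper ideal, we have $\reg(I) = \reg(W/I)+1$. An exact sequence $0 \to M' \to M \to M'' \to 0$ yields the inequalities
\begin{equation} \tag{R}
\begin{aligned}
\reg(M) &\leq \max\{\reg(M'),\ \reg(M'')\}, \\
\reg(M') &\leq \max\{\reg(M),\ \reg(M'')+1\}, \\
\reg(M'') &\leq \max\{\reg(M),\ \reg(M')-1\}.
\end{aligned}
\end{equation}
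If $x \notin I$ is a linear form, we may apply these to
$$ 0 \longrightarrow \big(W/(I:x)\big)(-1) \longrightarrow W/I \longrightarrow W/\big(I+(x)\big) \longrightarrow 0. $$
The outcome is the following:
\begin{equation} \tag{C}
\text{if $\reg(I:x)$ or $\reg\big(I+(x)\big)$ exceeds $\reg(I)$, then these two are equal.}
\end{equation}
\end{regularity}

\begin{localcoh}
Over a standard graded polynomial ring $T$ with irrelevant ideal $\mm$, the regularity of $M$ is the largest value of $i+j$ for which $H_{\mm}^{i}(M)_{j} \neq 0$. Suppose that $M$ is finitely generated over a subring $B \subseteq T$ generated by variables. Local cohomology is then the same over both rings, so $\reg_{T}(M) = \reg_{B}(M)$. In particular, we may compute $\reg_{T}(M)$ by decomposing $M$ into a direct sum of $B$-modules.
\end{localcoh}

\begin{syzygies}
We say that an ideal $J$ has a minimal syzygy of degree $\sigma$ if $\Tor_{1}(J,\kk)_{\sigma} \neq 0$; this forces $\reg(J) \geq \sigma-1$. We need two versions of the Mayr--Meyer construction, both valid over any field.
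\begin{enumerate}
\item[(M1)] (Bayer and Stillman \cite{BS2}, following \cite{MM}.) There is an absolute constant $c_{0}$ such that, for all $e \geq 1$ and $d \geq 2$, some ideal in at most $c_{0}e$ variables is generated by at most $c_{0}e$ forms of degree at most $c_{0}d$ and has a minimal syzygy of degree at least $d^{2^{e}}$.
\item[(M2)] (Koh \cite{Koh}; see also \cite{MP}.) For all $r \geq 2$, some ideal in at most $22r$ variables is generated by at most $22r$ quadrics and has a minimal syzygy of degree at least $2^{2^{r-1}}$.
\end{enumerate}
Koh's ideal also contains one linear form. We have eliminated it, which does not affect the minimal syzygies of degree greater than three.

For a matrix $\varphi$ whose nonzero entries are forms of a single degree, $\delta(\varphi)$ denotes the least integer $\delta \geq 0$ such that $\ker(\varphi)$ is generated by vectors with entries of degree at most $\delta$. If the entries of $\varphi$ are linear and $\delta(\varphi) \geq 1$, then a minimal generator of the kernel contributes to $\Tor_{2}(\coker \varphi,\kk)$ in degree $\delta(\varphi)+1$. With the generators of the cokernel in degree zero, this gives
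\begin{equation} \tag{K}
\reg(\coker \varphi) \geq \delta(\varphi)-1.
\end{equation}
\end{syzygies}

\section{Ideals of Small Regularity Associated to a Matrix}

Our lower bounds often come from a single component for an auxiliary grading. The first lemma compares such a component with the whole module.

\begin{lemma} \label{piece}
Let $B$ be a standard graded polynomial ring and let $W = B[Y_{1},\dotsc,Y_{s}]$, where the $Y_{i}$ have positive degrees. Assign weight $0$ to $B$ and a nonzero weight in $\NN^{k}$ to each $Y_{i}$. Let $I \subset W$ be homogeneous for both degree and weight. If every monomial in the $Y_{i}$ whose weight is componentwise at most $\alpha$ has degree at most $\gamma$, then
$$ \reg_{B}\big( (W/I)_{\alpha} \big) \leq \reg_{W}(W/I) + \gamma. $$
\end{lemma}

\begin{proof}
The minimal free resolution $F_{\bullet}$ of $W/I$ is graded by degree and weight, so $(F_{\bullet})_{\alpha}$ is a resolution of $(W/I)_{\alpha}$. A basis element of $F_{i}$ has some weight $\beta \in \NN^{k}$ and has degree at most $\reg_{W}(W/I)+i$. The products of these elements with the monomials in the $Y_{i}$ of weight $\alpha-\beta$ form a basis of $(F_{i})_{\alpha}$ over $B$. Their degrees are at most $\reg_{W}(W/I)+i+\gamma$.
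\end{proof}

\begin{remark}
Taking $W = B[x]$ and $\alpha = 0$, we see that $\reg\big(I+(x)\big) \leq \reg(I)$ when $I$ is homogeneous in the variable $x$. For instance, this holds for monomial ideals. A jump thus requires equations which mix different powers of $x$.
\end{remark}

We now realize an arbitrary cokernel inside a hyperplane section.

\begin{proposition} \label{lift}
Let $B$ be a standard graded polynomial ring, let
$$ \varphi \colon \bigoplus_{j=1}^{m} B(-d_{j}) \longrightarrow B^{g} $$
be a homogeneous map with all $d_{j} \geq 1$, and set $d = \max\{d_{j}\}$. Choose distinct monomials $\mu_{1},\dotsc,\mu_{g},\nu_{1},\dotsc,\nu_{m}$ of degree $q \geq 1$ in new variables $a_{1},\dotsc,a_{k}$. In $T = B[x,a_{1},\dotsc,a_{k}]$, consider the ideal
$$ I = (a_{1},\dotsc,a_{k})^{q+1} + \Big( x^{d_{j}}\nu_{j} + \sum_{i=1}^{g} \varphi_{ij}\mu_{i} \ : \ 1 \leq j \leq m \Big). $$
Then we have
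$$ \reg(I) = q+d, \qquad \reg\big(I+(x)\big) = q+1+\reg(\coker \varphi), $$
and there is an isomorphism of $B$-modules $(I:x)/I \cong (\ker \varphi)(1-q)$.
\end{proposition}

\begin{proof}
Let $M$ be the cokernel of the map
$$ \Phi = \begin{pmatrix} \varphi \\ \operatorname{diag}(x^{d_{1}},\dotsc,x^{d_{m}}) \end{pmatrix} \colon \bigoplus_{j=1}^{m} B[x](-d_{j}) \longrightarrow B[x]^{g+m}. $$
As a $B[x]$-module, $T/I$ is the direct sum of $M(-q)$ and a free module. The latter has as a basis the monomials in the $a_{i}$ of degree at most $q$, other than the $\mu_{i}$ and the $\nu_{j}$. The diagonal block makes $\Phi$ injective, and the entries of $\Phi$ have positive degree. Hence $\Phi$ is the minimal free resolution of $M$ and $\reg(M) = d-1$. It follows that $\reg(T/I) = q+d-1$.

Setting $x = 0$ replaces the diagonal block by zero, so $M/xM \cong \coker(\varphi) \oplus B^{m}$. Because $\reg(\coker \varphi) \geq 0$, we obtain
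$$ \reg\big(T/(I+(x))\big) = q+\reg(\coker \varphi). $$
Finally, we compute $\Tor_{1}^{B[x]}(T/I,B)$ by resolving each argument. Resolving $B$ gives $\big((I:x)/I\big)(-1)$, and resolving $T/I$ gives $(\ker \varphi)(-q)$.
\end{proof}

For a linear matrix, two more variables transfer the jump to a product and to a square.

\begin{corollary} \label{square}
Let $\varphi$ be a $g \times m$ matrix of linear forms in $B$ with $\delta(\varphi) \geq 2$. There is an ideal $I'$ of regularity $2$, in a polynomial ring with $g+m+3$ more variables than $B$, such that $I':x$, $I'+(x)$, $(x,x')I'$ and $(I')^{2}$ have regularity at least $\delta(\varphi)+1$ for two of the variables $x$ and $x'$.
\end{corollary}

\begin{proof}
Apply proposition~\ref{lift} with $q=1$ and $k=g+m$, keeping the notation of its proof. In $T' = T[x',w]$, set $L = (x,x')$ and
$$ I' = IT' + (a_{1},\dotsc,a_{k})(x',w) + w\,(x,x',w). $$
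As a module over $B' = B[x,x']$, we have
$$ T'/I' \cong B' \oplus M(-1) \oplus \big(B'/(x,x')\big)(-1), $$
where $x'$ annihilates $M$. Since $\reg(M) = 0$, this gives $\reg(I') = 2$. Reducing modulo $x$ and using (K), we find
$$ \reg\big(I'+(x)\big) \geq \reg(\coker \varphi)+2 \geq \delta(\varphi)+1 > 2. $$
By (C), the same bound holds for $I':x$.

Give each $a_{i}$ weight $(1,0)$ and give $w$ weight $(0,1)$. Set $E = \bigoplus_{i} B[x]a_{i}$ and $K = I \cap E$, so that $E/K \cong M(-1)$. The lowest components of $I'$ are
$$ I'_{(0,0)} = 0, \qquad I'_{(1,0)} = K \oplus x'E[x'], \qquad I'_{(0,1)} = (x,x')B'w. $$
Multiplying, we obtain
$$ (LI')_{(1,0)} = xK \oplus x'(K+xE) \oplus (x')^{2}E[x'], \qquad \big((I')^{2}\big)_{(1,1)} = w\,(LI')_{(1,0)}. $$
Thus $H = (T'/LI')_{(1,0)}$ is finitely generated over $B[x]$ and has $(M/xM)(-2)$ as a direct summand over this ring. In particular, $\reg(H) \geq \delta(\varphi)+1$. Moreover, the component of $T'/(I')^{2}$ of weight $(1,1)$ is isomorphic to $H(-1)$. Lemma~\ref{piece}, with $\gamma = 1$ and $\gamma = 2$ respectively, shows that $T'/LI'$ and $T'/(I')^{2}$ have regularity at least $\delta(\varphi)$.
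\end{proof}

The second construction produces radical ideals. Its regularity is controlled by the rows of the matrix taken one at a time.

\begin{proposition} \label{radical}
Let $\varphi$ be a $g \times m$ matrix over $B$ whose nonzero entries are forms of a single degree, and assume $\ker(\varphi) \neq 0$. For $1 \leq i \leq g$, let $P_{i}$ be the kernel of the $B$-algebra map
$$ B[z] = B[z_{1},\dotsc,z_{m}] \longrightarrow B[t], \qquad z_{j} \longmapsto \varphi_{ij}\,t. $$
In $T = B[z,w_{1},\dotsc,w_{g}]$, set $x = w_{1}+\dotsb+w_{g}$ and
$$ I = (w_{i}w_{j} : i < j) + \sum_{i=1}^{g} w_{i}P_{i}T. $$
Then $I$ is radical and we have
$$ \reg(I) \leq 2+\max_{i} \big\{ \reg(B[z]/P_{i}) \big\}, \qquad \reg(I:x) \geq \delta(\varphi)+1. $$
\end{proposition}

\begin{proof}
Each $P_{i}$ is prime. Because the entries of $\varphi$ have a single degree, $P_{i}$ is homogeneous separately in the variables of $B$ and in the $z_{j}$. Consider the prime ideals
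$$ Q_{0} = (w_{1},\dotsc,w_{g}), \qquad Q_{i} = P_{i}T + (w_{j} : j \neq i) \quad \text{for $1 \leq i \leq g$}. $$
We claim that $I = Q_{0} \cap Q_{1} \cap \dotsb \cap Q_{g}$. Both sides are graded by the monomials in the $w_{i}$, so we may compare coefficients in $B[z]$. On both sides, the coefficient of $1$ is zero, the coefficients of a positive power of $w_{i}$ form $P_{i}$, and the coefficient of any other monomial is arbitrary. Hence $I$ is radical. The same description gives an exact sequence
$$ 0 \longrightarrow \bigoplus_{i=1}^{g} (T/Q_{i})(-1) \xrightarrow{\ (w_{1},\dotsc,w_{g})\ } T/I \longrightarrow T/Q_{0} \longrightarrow 0. $$
Since $T/Q_{i} \cong (B[z]/P_{i})[w_{i}]$, the upper bound follows from (R).

The form $x$ belongs to $Q_{0}$ and to no other $Q_{i}$, so $I:x = Q_{1} \cap \dotsb \cap Q_{g}$. Give each $z_{j}$ weight $(1,0)$ and each $w_{i}$ weight $(0,1)$. The ideal $I:x$ is zero in weight $(0,0)$, and in weight $(1,0)$ it is
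$$ \Big\{ \sum_{j} v_{j}z_{j} \ : \ \sum_{j} \varphi_{ij}v_{j} = 0 \text{ for all } i \Big\} \cong \ker(\varphi). $$
Therefore, the minimal generators of $I:x$ of weight $(1,0)$ generate $\ker(\varphi)$ over $B$. One of them has degree at least $\delta(\varphi)+1$.
\end{proof}

To reach prime ideals, we will use variables of higher degree. The next lemma removes them; it is an instance of the prime standardizations in \cite{MMM}.

\begin{lemma} \label{standard}
Let $W$ be a positively graded polynomial ring. Form a standard graded polynomial ring $W^{*}$ by replacing each variable $Y$ of degree $b \geq 2$ with three new variables $u,v,v'$, and map $W$ to $W^{*}$ by $Y \mapsto u^{b}+v^{b-1}v'$. Extension of ideals from $W$ to $W^{*}$ preserves graded Betti numbers and takes prime ideals to prime ideals.
\end{lemma}

\begin{proof}
Each map $\kk[Y] \to \kk[u,v,v']$ is flat, as its target is torsion-free. The map $W \to W^{*}$ is a tensor product of these and of identity maps. It is therefore flat and carries minimal free resolutions to minimal free resolutions.

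For any scalar $\lambda$ in any field, $u^{b}-\lambda+v^{b-1}v'$ is irreducible, because it is linear in $v'$ with coprime coefficients. Hence all fibres of $W \to W^{*}$ are geometrically integral. If $P \subset W$ is prime, then $W^{*}/PW^{*}$ is flat over the domain $W/P$. It embeds in its generic fibre, so it is a domain.
\end{proof}

Our last construction is a variant of the Rees-like algebra of \cite{MP}.

\begin{proposition} \label{prime}
Let $T$ be a standard graded polynomial ring and let $x \in T$ be a linear form. Let $I \subset T$ be a proper ideal with $\reg(I) \leq \rho$, generated by nonzero forms $g_{1},\dotsc,g_{s}$ of degree at most $\rho$. There is a prime ideal $P$, in a standard graded polynomial ring with $3s+10$ more variables than $T$, and a variable $w$ such that
$$ \reg(P) \leq (s+1)\rho+6, \qquad \reg\big(P+(x,w)\big) \geq \reg\big(I+(x)\big)-\rho. $$
\end{proposition}

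\begin{proof}
Let $t$ and $w$ have degree one. Let $P$ be the kernel and $R$ the image of the $T[w]$-algebra map
$$ W = T[Y_{1},\dotsc,Y_{s},Z,Z',w,w'] \longrightarrow T[t,w] $$
given by $Y_{j} \mapsto g_{j}t$, $Z \mapsto t^{2}$, $Z' \mapsto t^{3}$ and $w' \mapsto tw$. Each variable of $W$ receives the degree of its image. By lemma~\ref{standard}, it is enough to prove the two inequalities over $W$.

We assign weight $(i,j)$ to $t^{i}w^{j}$, and weight the variables of $W$ accordingly. The ring $R$ agrees with $T[t,w]$ in every weight except $(1,0)$, where it equals $It$. This gives an exact sequence of $W$-modules
$$ 0 \longrightarrow R \longrightarrow T[t,w] \longrightarrow (T/I)(-1) \longrightarrow 0, $$
in which the new variables act as zero on the last term.

The polynomial ring $W[t]/(t^{2}-Z)$ is free over $W$ with basis $1,t$. Its quotient by the regular sequence consisting of the $Y_{j}-g_{j}t$, of $Z'-t^{3}$ and of $w'-tw$ is $T[t,w]$. The Koszul complex shows that
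$$ \reg_{W}\big(T[t,w]\big) \leq 1+s\rho+2+1 = s\rho+4. $$
Next, we resolve $T/I$ over $W$ by tensoring its resolution over $T$ with the Koszul complex on the new variables. We find
$$ \reg_{W}\big((T/I)(-1)\big) \leq \rho + (s\rho+1+2+0+1) = (s+1)\rho+4. $$
Now (R) yields $\reg_{W}(R) \leq (s+1)\rho+5$, which is the first inequality.

In weight $(1,1)$, the ring $R$ is $Ttw$ and the ideal $wR$ is $Itw$. Hence
$$ \big(R/(x,w)R\big)_{(1,1)} \cong \big(T/(I+(x))\big)(-2), $$
and this module has regularity $\reg\big(I+(x)\big)+1$. Lemma~\ref{piece} applies with $\gamma = \rho+2$, and it gives $\reg_{W}\big(R/(x,w)R\big) \geq \reg\big(I+(x)\big)-\rho-1$. This is the second inequality.
\end{proof}

\section{Doubly Exponential Lower Bounds}

Corollary~\ref{square} requires a linear matrix, and proposition~\ref{radical} is useful only when each row is simple. We first rewrite the syzygies of an ideal in these two forms, with a number of rows and columns which is linear in the size of the data.

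\begin{lemma} \label{matrices}
Let $J \subset S = \kk[y_{1},\dotsc,y_{n}]$ be minimally generated by forms $f_{1},\dotsc,f_{m}$ of degrees $d_{j} \leq d$, and suppose that $J$ has a minimal syzygy of degree $\sigma$. Set $B = S[h]$.
\begin{enumerate}
\item[(i)] There is an $(m+1) \times 2m$ matrix $\varphi$ of forms of degree $d$ in $B$ with $\delta(\varphi) \geq \sigma-d$, for which the ideals in proposition~\ref{radical} satisfy $\reg(B[z]/P_{i}) \leq d$.
\item[(ii)] If the $f_{j}$ are quadrics, there is an $(n+1) \times (n+m)$ matrix $\varphi$ of linear forms in $B$ with $\delta(\varphi) \geq \sigma-2$, for which $\reg(B[z]/P_{i}) \leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe each matrix as a system of linear equations in unknown vectors $v$ and $v'$. For (i), the equations are
$$ h^{d-d_{j}}f_{j}v_{j} - h^{d}v'_{j} = 0 \quad (1 \leq j \leq m), \qquad h^{d}\sum_{j} v'_{j} = 0. $$
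For (ii), write $f_{j} = \sum_{i} \ell_{ij}y_{i}$ with linear forms $\ell_{ij}$, and take
$$ \sum_{j} \ell_{ij}v_{j} - hv'_{i} = 0 \quad (1 \leq i \leq n), \qquad \sum_{i} y_{i}v'_{i} = 0. $$
In both cases, setting $h=1$ in a solution and discarding $v'$ produces a syzygy on $f_{1},\dotsc,f_{m}$. Every syzygy $(b_{j})$ arises in this way. Indeed, in (i) we take $v_{j} = h^{d_{j}}b_{j}$ and $v'_{j} = f_{j}b_{j}$; in (ii) we take $v_{j} = hb_{j}$ and $v'_{i} = \sum_{j} \ell_{ij}b_{j}$. Thus the syzygy module is generated by vectors with entries of degree at most $\delta(\varphi)$. The homogeneous components of these vectors are syzygies of degree at most $\delta(\varphi)+\max\{d_{j}\}$, and they also generate. This proves the bounds on $\delta(\varphi)$.

It remains to examine the rows. In (i), call the new variables $z_{j}$ and $z'_{j}$, in correspondence with $v_{j}$ and $v'_{j}$. For $j \leq m$, the ideal $P_{j}$ is generated by the new variables other than $z_{j},z'_{j}$ together with the irreducible form $h^{d_{j}}z_{j}+f_{j}z'_{j}$. Its quotient has regularity $d_{j}$. The ideal of the last row is generated by linear forms.

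In (ii), a linear change of the $z_{j}$ brings any given row to the form $(\ell_{1},\dotsc,\ell_{p},0,\dotsc,0)$ with $\ell_{1},\dotsc,\ell_{p}$ linearly independent. The corresponding prime is generated by the $z_{j}$ with $j>p$ and by the $2 \times 2$ minors of the generic matrix
$$ \begin{pmatrix} \ell_{1} & \cdots & \ell_{p} \\ z_{1} & \cdots & z_{p} \end{pmatrix}. $$
The Eagon--Northcott complex \cite[section~A2.6]{Eis1} shows that its quotient has regularity at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the ideal in (M2) with $r = e+2$, and let $\varphi$ be the linear matrix from lemma~\ref{matrices}(ii). We have
$$ \delta(\varphi)+1 \geq 2^{2^{e+1}}-1 > \max\big\{2^{2^{e}},3\big\}. $$
Corollary~\ref{square} now gives part (a). Applied to the same matrix, proposition~\ref{radical} gives a radical ideal $I$ with $\reg(I) \leq 3$ and $\reg(I:x) \geq \delta(\varphi)+1$. By (C), the ideal $I+(x)$ has the same regularity as $I:x$, which proves part (b).

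For the remaining parts, choose an absolute constant $c_{1}$ such that
$$ d^{2^{e+c_{1}}} \geq d^{2^{e}} + 2c_{0}d + 3 \qquad \text{for all $e \geq 1$ and $d \geq 2$}. $$
Let $J$ be the ideal in (M1) for the parameters $e+c_{1}$ and $d$. It has $m \leq c_{0}(e+c_{1})$ minimal generators, of largest degree $d_{0} \leq c_{0}d$, and a minimal syzygy of degree $\sigma \geq d^{2^{e}}+2d_{0}+3$. Lemma~\ref{matrices}(i) and proposition~\ref{radical} provide a radical ideal $I$ satisfying
$$ \reg(I) \leq d_{0}+2, \qquad \reg(I:x) \geq \sigma-d_{0}+1 > \max\big\{d^{2^{e}},\ d_{0}+2\big\}. $$
Another use of (C) establishes part (c).

Lastly, apply proposition~\ref{lift} to the row of generators of $J$, using the $m+1$ monomials of degree $q=m$ in two variables. The resulting ideal $I$ has $2m+2$ generators of degree at most $\rho = m+d_{0}$, and it satisfies
$$ \reg(I) = \rho, \qquad \reg\big(I+(x)\big) = m+\reg(J) \geq m+\sigma-1. $$
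Proposition~\ref{prime} turns it into a prime ideal $P$ with
$$ \reg(P) \leq (2m+3)(m+d_{0})+6, \qquad \reg\big(P+(x,w)\big) \geq \sigma-1-d_{0} \geq d^{2^{e}}. $$
The first bound is at most a constant multiple of $e^{2}d$, so part (d) follows. In all four cases, the number of variables is at most a constant multiple of $e$.
\end{proof}

The theorems of \cite{Cav2,EHU} bound $\reg(M \otimes M')$ by $\reg(M)+\reg(M')$ when $\Tor_{1}(M,M')$ has dimension at most one. Without this hypothesis, even linear resolutions of length one give no control.

\begin{corollary}
There is an absolute constant $c$ such that, for every $e \geq 1$, a polynomial ring in at most $ce$ variables has modules $M$ and $M'$ with the following properties. Each is the cokernel of an injective matrix of linear forms with at most $ce$ rows, and each of $M \otimes M'$, $\Hom(M',M)$ and $\Ext^{1}(M',M)$ has regularity at least $2^{2^{e}}$.
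\end{corollary}

\begin{proof}
Let $\varphi$ be the linear matrix used for part (a), let $M$ be the $B[x]$-module in the proof of proposition~\ref{lift}, and set $M' = B[x]/(x)$. The three modules are $M/xM$, $(\ker \varphi)(1)$ and $(M/xM)(1)$. By (K) and the definition of $\delta(\varphi)$, their regularities are at least $\delta(\varphi)-2 \geq 2^{2^{e+1}}-4 \geq 2^{2^{e}}$.
\end{proof}

\section{Some Examples}

The calculations in this section follow by hand from the formulas in Section~2. Our first example does not use the Mayr--Meyer ideals. In it, $(I:x)/I$ has dimension two, the smallest value for which a jump is possible.

\begin{example}
Let $B = \kk[u,v]$ and fix $d \geq 2$. Let $\varphi$ be the $s \times (s+1)$ matrix with $u^{d}$ on the diagonal, $v^{d}$ on the superdiagonal and zeros elsewhere. Its kernel is generated by the vector with entries $(-1)^{i}u^{di}v^{d(s-i)}$ for $0 \leq i \leq s$. Hence its cokernel has the resolution
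$$ 0 \longrightarrow B\big(-(s+1)d\big) \longrightarrow B(-d)^{s+1} \longrightarrow B^{s}, $$
and has regularity $(s+1)d-2$. We apply proposition~\ref{lift} with $q=d$ and $k \geq 2$, choosing $s$ as large as possible subject to $2s+1 \leq \binom{d+k-1}{k-1}$. In $N = k+3$ variables, we obtain
$$ \reg(I) = 2d, \qquad \reg\big(I+(x)\big) = \reg(I:x) = (s+2)d-1. $$
The second number grows like $d^{N-3}$. The smallest case is $k=d=2$, where
$$ I = (a,b)^{3} + (u^{2}a^{2}+x^{2}ab,\ v^{2}a^{2}+x^{2}b^{2}) $$
has regularity $4$ and $I:x$ needs the quintic generator $x(v^{2}ab-u^{2}b^{2})$. In six variables, the values are as follows:
$$ \begin{array}{c|ccccc}
d & 2 & 3 & 4 & 10 & 20 \\ \hline
\reg(I) & 4 & 6 & 8 & 20 & 40 \\
\reg(I:x) & 7 & 17 & 35 & 339 & 2339
\end{array} $$
Thus no quadratic bound holds for $N=6$. We do not know whether one holds for $N=5$. \hfill $\Diamond$
\end{example}

\noindent\textbf{Gr\"obner Bases.} Over an infinite field, Bayer and Stillman \cite{BS1} prove that, in generic coordinates, the reverse lexicographic Gr\"obner basis of $I$ has degree at most $\reg(I)$. The next example measures how much this depends on the coordinates.

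\begin{example}
Let $\varphi$ be the linear matrix used for part (a) of theorem~\ref{main}, and let $I$ be the ideal in proposition~\ref{lift} with $q=1$. Since $\reg(I) = 2$, this ideal has a Gr\"obner basis of quadrics in generic coordinates. Now use the given coordinates and a reverse lexicographic order in which $x$ is the last variable. If we divide by $x$ those elements of a homogeneous Gr\"obner basis which are divisible by $x$, and keep the others, then we obtain a Gr\"obner basis of $I:x$ \cite[proposition~15.12]{Eis1}. On the other hand, $(I:x)/I \cong \ker(\varphi)$ is annihilated by $x$ and by the $a_{i}$, and it needs a generator of degree $\delta(\varphi)+1$. Hence every such Gr\"obner basis of $I$ has an element of degree at least $2^{2^{e}}$. \hfill $\Diamond$
\end{example}

\begin{arrangements}
Derksen and Sidman \cite{DS} prove that the ideal of a union of $g$ linear spaces has regularity at most $g$. Proposition~\ref{radical} shows that nothing similar holds once the components are allowed to have regularity two.
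\end{arrangements}

\begin{example}
For the same matrix $\varphi$, consider the primes $P_{1},\dotsc,P_{g} \subset B[z]$. By the proof of lemma~\ref{matrices}, each defines either a linear space or a cone over a Segre variety $\mathbb{P}^{1} \times \mathbb{P}^{p-1}$, so each has regularity at most two. Both $g$ and the number of variables are at most a constant multiple of $e$. The ideal $P_{1} \cap \dotsb \cap P_{g}$ meets $B$ in zero, and its part which is linear in the $z_{j}$ is $\ker(\varphi)$. It therefore has a minimal generator of degree at least $2^{2^{e}}$. \hfill $\Diamond$
\end{example}

\end{document}
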